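# Dynamic Copula Models with Observation-Driven Dependence and Unknown Margins: Estimation and Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multivariate time series with unknown innovation margins and a conditional copula whose parameter is updated recursively from past observations. The class includes score-driven, moving-average and dynamic correlation specifications. Such models are routinely fitted by pseudo-likelihood from the ranks of GARCH residuals, but the limit theory for this estimator has been confined to copulas without such a recursion. We prove consistency and asymptotic normality, with an explicit martingale difference influence function. Copula scores may be unbounded, and no mixing condition is needed. In contrast with the constant-copula model, estimation of the marginal dynamics enters the limit. An exact calculation shows that it does so even under the null hypothesis of constant dependence. We also give a consistent covariance estimator that requires neither a bandwidth nor resampling.

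## 1 Introduction

We develop inference for semiparametric dynamic copula models. Each series follows a parametric location-scale model with an unknown innovation law. The innovations are joined by a parametric copula whose parameter obeys a recursion, as in Patton (2006), Creal, Koopman and Lucas (2013), and copula versions of the model of Engle (2002).

The usual estimator has three steps. The marginal dynamics are fitted, the residuals are replaced by their ranks, and the ranks are fed into both the recursion and the copula likelihood. Christoffersen et al. (2012) and Gubbels and Lucas (2026) are two of many applications. For a constant copula, the limit law is known and does not depend on the first step (Chen and Fan, 2006). Patton (2013) stresses that this theory does not extend to time-varying copulas, and warns that the first step should then matter. To our knowledge, the limit law has remained unknown.

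The difficulty is that each rank depends on the whole sample and, through the filter, affects every later likelihood term. The weight that it receives in the score depends on the infinite past and future of the process. The weight is also unbounded, and is typically largest in the tails, where ranks are least accurate.

The paper has three results. First, we derive a linear expansion for sums of residual normal scores with arbitrary stationary ergodic weights having more than two moments. Second, we use it to obtain the limit law of the estimator and a consistent estimator of its covariance. Third, we compute the effect of the first step in an ARCH model, where ignoring it makes the Wald test of constant dependence over-reject.

**Related literature.** The rank-based estimator goes back to Genest, Ghoudi and Rivest (1995). Its extension to residuals with a constant copula is due to Chen and Fan (2006), Chan et al. (2009), Rémillard (2017), Omelka, Hudecová and Neumeyer (2020), and Chen, Huang and Yi (2021). Nasri and Rémillard (2019) obtain invariance to the first step for some time-dependent copulas, and Nagler, Krüger and Min (2022) treat finite-order Markov vines. Mayer and Wied (2023) hold factor loadings constant to keep nonparametric margins tractable. As far as we know, none of these works covers a copula parameter that is itself filtered from the estimated ranks.

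Our contraction arguments are in the tradition of Bougerol (1993) and Straumann and Mikosch (2006), where the filter input is observed. We collect the coefficient of each first-step error in a backward sum over the filter before taking any bound. Barigozzi and D'Innocenzo (2026) use this device for principal component errors in score-driven factor models, and the backward recursion is the adjoint method of optimal control. Lemma 2 is a residual empirical process expansion of the kind found in Koul (2002). We need it only on compact sets, because a rearrangement inequality controls the tails.

Sections 2 and 3 define the model and the estimator. Section 4 gives the asymptotic theory, and Section 5 treats the test of constancy. The Appendix verifies the assumptions in examples and contains the proofs.

**Basic notation.** $\Phi$ and $\phi$ are the standard normal distribution function and density, and $|\cdot|$ is the Euclidean norm. We write $\|X\|_q=(\mathbb E|X|^q)^{1/q}$ and $\|v\|_{T,q}=(T^{-1}\sum_{t=1}^T|v_t|^q)^{1/q}$. The constant $C$ may change between occurrences. We set $\tau=\lceil\log\log T\rceil$. Limits are taken as $T\to\infty$ with the dimension fixed, and in outer probability where necessary.

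## 2 Model

Let $(\mathcal F_t)$ be a filtration. For $j=1,\dots,d$,
$$Y_{jt}=\mu_{jt}(\gamma_0)+\sigma_{jt}(\gamma_0)\varepsilon_{jt},\tag{1}$$
where $\mu_{jt}$ and $\sigma_{jt}>0$ are $\mathcal F_{t-1}$-measurable and $\varepsilon_{jt}$ has an unknown distribution function $F_j$. Put
$$U_{jt}=F_j(\varepsilon_{jt}),\qquad h_j=\Phi^{-1}\circ F_j,\qquad Z_{jt}=h_j(\varepsilon_{jt}).$$
Given $\mathcal F_{t-1}$, the vector $U_t$ has copula density $c(\cdot\,;\psi_t,\theta_0)$, where
$$\psi_{t+1}=\Psi(H(Z_t),\psi_t,\theta_0).\tag{2}$$
The state $\psi_t$ lies in a set $\mathcal P$, and $\theta_0\in\Theta$. The known vector of forcing variables $x=H(z)$ includes $z$ itself. We write
$$\ell(H(z),\psi,\theta)=\log c\big(\Phi(z_1),\dots,\Phi(z_d);\psi,\theta\big).$$
Since a copula has uniform margins, each $Z_{jt}$ is standard normal and independent of $\mathcal F_{t-1}$. The vector $Z_t$ is in general not independent of $\mathcal F_{t-1}$.

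Three specifications are common. In the first two, a link $\mathsf L$ maps a scalar state to the copula parameter.

**Score-driven updates.** Here $\psi_{t+1}=\omega+\beta\psi_t+\alpha\,\mathsf S(\psi_t)\,\partial_\psi\ell_t$, with a scaling function $\mathsf S>0$.

**Moving-average updates.** Here $\psi_{t+1}=\omega+\beta\mathsf L(\psi_t)+\alpha m^{-1}\sum_{i=0}^{m-1}k_{t-i}$, with $k_t=Z_{1t}Z_{2t}$ or $k_t=|U_{1t}-U_{2t}|$. Adding the lags of $k_t$ to the state gives the form (2).

**Correlation updates.** Here $Q_{t+1}=\bar Q+\alpha Z_tZ_t^\top+\beta Q_t$, and the copula has the correlation matrix obtained by normalizing $Q_t$.

## 3 Estimation

**Margins.** Let $\tilde\mu_{jt}(\gamma)$ and $\tilde\sigma_{jt}(\gamma)>0$ be computed from the sample with arbitrary starting values. Let $R_{jt}(\gamma)$ be the rank of the residual $(Y_{jt}-\tilde\mu_{jt}(\gamma))/\tilde\sigma_{jt}(\gamma)$ among the $T$ residuals of series $j$, with ties broken by date. Given an estimator $\hat\gamma$, define
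$$\hat Z_{jt}(\gamma)=\Phi^{-1}\!\Big(\frac{R_{jt}(\gamma)}{T+1}\Big),\qquad \hat Z=\hat Z(\hat\gamma).$$

**Copula parameters.** For an input $z=(z_1,\dots,z_T)$, let $\psi_t(z,\theta)$ follow recursion (2) with $(z_t,\theta)$ in place of $(Z_t,\theta_0)$, starting from a fixed $\psi^\star\in\mathcal P$. Then
$$L_T(z,\theta)=\sum_{t=1}^T\ell\big(H(z_t),\psi_t(z,\theta),\theta\big),\qquad \hat\theta\in\arg\max_{\theta\in\Theta}L_T(\hat Z,\theta).\tag{3}$$

**Derivatives of the criterion.** Subscripts $x,\psi,\theta$ denote partial derivatives, evaluated at date $t$ along the filtered path. Put $P_t=\Psi_{\psi,t}$ and $\mathcal H_t=\ell+\lambda_{t+1}^\top\Psi$, where $\lambda_{t+1}$ is held fixed when $\mathcal H_t$ is differentiated. Starting from $\dot\psi_1=0$, $\lambda_{T+1}=0$ and $\dot\lambda_{T+1}=0$, compute
$$\begin{aligned}
\dot\psi_{t+1}&=P_t\dot\psi_t+\Psi_{\theta,t},\\
\lambda_t&=\nabla_\psi\ell_t+P_t^\top\lambda_{t+1},\\
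\dot\lambda_t&=\mathcal H_{\psi\psi,t}\dot\psi_t+\mathcal H_{\psi\theta,t}+P_t^\top\dot\lambda_{t+1}.
\end{aligned}\tag{4}$$
Define the following functions of $(z,\theta)$:
$$\begin{aligned}
s_t&=\nabla_\theta\ell_t+\dot\psi_t^\top\nabla_\psi\ell_t,\\
K_t&=\mathcal H_{\theta\theta,t}+\mathcal H_{\theta\psi,t}\dot\psi_t+\dot\psi_t^\top\mathcal H_{\psi\theta,t}+\dot\psi_t^\top\mathcal H_{\psi\psi,t}\dot\psi_t,\\
D_t&=\mathcal H_{\theta x,t}+\dot\psi_t^\top\mathcal H_{\psi x,t}+\dot\lambda_{t+1}^\top\Psi_{x,t},\\
G_t&=D_tH'(z_t).
\end{aligned}\tag{5}$$
The vector $\lambda_t$ is the total derivative of $L_T$ with respect to $\psi_t$, and $\dot\lambda_t$ is its derivative in $\theta$. The chain rule and summation by parts give
$$\nabla_\theta L_T=\sum_ts_t,\qquad\nabla^2_\theta L_T=\sum_tK_t,\qquad\frac{\partial\nabla_\theta L_T}{\partial x_t^\top}=D_t.\tag{6}$$
The column $G_{jt}$ of $G_t$ is thus the total effect of $z_{jt}$ on the score. All these quantities take $O(T)$ operations to compute.

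## 4 Asymptotic theory

### 4.1 Asymptotic properties of the residual ranks

**Assumption 1.** The model (1)–(2) holds. The processes $Y_t$, $Z_t$, $\psi_t$ and those introduced in Assumption 2 are adapted, and jointly strictly stationary and ergodic. The state $\psi_t$ is $\mathcal F_{t-1}$-measurable.

Write
$$A_{jt}(\gamma)=\frac{\tilde\mu_{jt}(\gamma)-\mu_{jt}(\gamma_0)}{\sigma_{jt}(\gamma_0)},\qquad B_{jt}(\gamma)=\frac{\tilde\sigma_{jt}(\gamma)}{\sigma_{jt}(\gamma_0)}-1 .$$

**Assumption 2.** (i) Each $F_j$ has a continuous positive density $f_j$ on $\mathbb R$, and $(1+|e|)h_j'(e)\le C(1+|h_j(e)|)^C$ for all $e$.

(ii) There are $\mathcal F_{t-1}$-measurable $a_{jt},b_{jt}\in L^2$ and $m_t\in L^1$, a finite random variable $\Xi$, and $\varrho\in(0,1)$ such that, for all $t\ge1$ and all $\gamma$ in a neighbourhood of $\gamma_0$,
$$|A_{jt}(\gamma)-a_{jt}^\top(\gamma-\gamma_0)|+|B_{jt}(\gamma)-b_{jt}^\top(\gamma-\gamma_0)|\le m_t|\gamma-\gamma_0|^2+\Xi\varrho^t .$$

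(iii) $\sqrt T(\hat\gamma-\gamma_0)=T^{-1/2}\sum_t\iota_t+o_{\mathbb P}(1)$, where $\iota_t$ is a square integrable martingale difference.

Part (i) allows normal, logistic, Student $t$ and skewed $t$ innovations. Part (ii) is a Taylor bound combined with exponential forgetting of starting values. Part (iii) is the usual expansion of the first step. For Gaussian quasi-likelihood estimation of an identified stationary GARCH model with an interior parameter and $\mathbb E\varepsilon_{jt}^4<\infty$, the bounds behind (ii) and the expansion (iii) are in Berkes, Horváth and Kokoszka (2003) and Francq and Zakoïan (2004).

Define
$$\kappa_{jt}=-h_j'(\varepsilon_{jt})\big\{(a_{jt}-\mathbb Ea_{jt})+\varepsilon_{jt}(b_{jt}-\mathbb Eb_{jt})\big\}.$$
For a stationary weight $\Gamma_t$, let $g(x)=\mathbb E[\Gamma_t\mid Z_{jt}=x]$ and
$$W_j^\Gamma(z)=\int g(x)\{\mathbf 1(z\le x)-\Phi(x)\}\,dx .$$

**Proposition 1.** *Let Assumptions 1 and 2(i)–(ii) hold, and let $v_T=\sqrt T(\gamma_T-\gamma_0)=O_{\mathbb P}(1)$. Put $\Delta_{jt}=\hat Z_{jt}(\gamma_T)-Z_{jt}$. Then:*

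*(a) $\max_{\tau<t\le T}|\Delta_{jt}|=o_{\mathbb P}(1)$;*

*(b) $\|\sqrt T\Delta_j\|_{T,q}=O_{\mathbb P}(1)$ for every $q\in[1,2)$;*

*(c) if $\Gamma_t\in L^p$ for some $p>2$, and $\Gamma_t$ is stationary and ergodic jointly with the model, then $W_j^\Gamma(Z_{jt})$ is centred and square integrable, and*
$$\frac1{\sqrt T}\sum_t\Gamma_t\Delta_{jt}=\frac1{\sqrt T}\sum_tW_j^\Gamma(Z_{jt})+\mathbb E[\Gamma_t\kappa_{jt}^\top]v_T+o_{\mathbb P}(1).$$

The weights in (c) need not be smooth, adapted or mixing. This is what allows us to take $\Gamma_t=G_{jt}$.

### 4.2 Asymptotic properties of the filter

**Assumption 3.** (i) $\Theta$ is compact, $\mathcal P$ is closed, and both are convex with nonempty interior. The map $\Psi(H(z),\cdot,\theta)$ sends $\mathcal P$ into itself.

(ii) $|H(z)-H(z')|\le C(1+|z|+|z'|)^C|z-z'|$, and $H$ is $C^1$ on an open set of full Lebesgue measure. We set $H'=0$ off this set.

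(iii) $\Psi$ and $\ell$ are $C^2$ on an open set containing $H(\mathbb R^d)\times\mathcal P\times\Theta$. At $(H(z),\psi,\theta)$, they and their first two derivatives are bounded by $C(1+|z|+|\psi|)^C$.

(iv) For some norm $\|\cdot\|$ on the state space and some $\bar\beta\in(0,1)$, $\|\Psi(H(z),\psi,\theta)\|\le\bar\beta\|\psi\|+C(1+|z|)^C$.

(v) In the induced operator norm, $\|\Psi_\psi(H(z),\psi,\theta)\|\le\Lambda(z)\le C(1+|z|)^C$, where $\Lambda$ is continuous and $\operatorname{ess\,sup}\mathbb E[\Lambda(Z_t)^4\mid\mathcal F_{t-1}]<1$.

Polynomial growth in $z$ permits the logarithmic singularities that copula scores have at the edges of the unit cube. Part (v) requires contraction only on average. Appendix A checks these conditions for Gaussian, Student $t$ and Clayton copulas and for the updates of Section 2. It also shows that a stationary ergodic solution of (2) exists.

For a deterministic sequence $\eta_T\to0$, let $\mathcal Z_T$ be the set of inputs with $|z_t|\le\log T$ for $t\le\tau$ and $|z_t-Z_t|\le\eta_T$ for $\tau<t\le T$. By Proposition 1(a), if $\eta_T\to0$ slowly enough, $\mathcal Z_T$ contains the segment from $Z$ to $\hat Z(\gamma_T)$ with probability tending to one.

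**Proposition 2.** *Under Assumptions 1 and 3 there is $p>2$ such that the following hold.*

*(a) For each $\theta$, the recursion driven by $(Z_t)$ has a unique stationary solution $\psi_t(\theta)$, and $\psi_t(\theta_0)=\psi_t$. Running (4) along $(Z_t,\psi_t,\theta_0)$ from the infinite past and the infinite future defines stationary ergodic processes $s_t,K_t,D_t,G_t$ in $L^p$.*

*(b) $\mathcal L(\theta)=\mathbb E\,\ell(H(Z_t),\psi_t(\theta),\theta)$ is continuous, and*
$$\sup_{z\in\mathcal Z_T,\ \theta\in\Theta}|T^{-1}L_T(z,\theta)-\mathcal L(\theta)|=o_{\mathbb P}(1).$$

*(c) For each $\Gamma\in\{s,K,D,G\}$,*
$$\sup_{z\in\mathcal Z_T,\ |\theta-\theta_0|\le\eta_T}\|\Gamma(z,\theta)-\Gamma\|_{T,p}=o_{\mathbb P}(1).$$

*(d) $\nabla_\theta L_T(Z,\theta_0)-\sum_ts_t=O_{\mathbb P}(1)$.*

From now on, $s_t,K_t,D_t,G_t$ without arguments denote the stationary versions.

### 4.3 Consistency and asymptotic normality

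**Assumption 4.** (i) If $\theta\ne\theta_0$, the densities $c(\cdot\,;\psi_t(\theta),\theta)$ and $c(\cdot\,;\psi_t,\theta_0)$ differ with positive probability. (ii) $\theta_0$ is interior to $\Theta$, and $\mathcal I=\mathbb E[s_ts_t^\top]$ is nonsingular.

These are the identification conditions one would impose if $U_t$ were observed.

**Theorem 1.** *Under Assumptions 1–3 and 4(i), $\hat\theta\to\theta_0$ in probability.*

Let $W_j$ be the function $W_j^\Gamma$ for $\Gamma_t=G_{jt}$, and define
$$M=\sum_{j=1}^d\mathbb E[G_{jt}\kappa_{jt}^\top],\qquad S_t=s_t+\sum_{j=1}^dW_j(Z_{jt})+M\iota_t .$$

**Theorem 2.** *Let Assumptions 1–4 hold.*

*(a) $S_t$ is a square integrable martingale difference, and*
$$\sqrt T(\hat\theta-\theta_0)=\mathcal I^{-1}\frac1{\sqrt T}\sum_tS_t+o_{\mathbb P}(1)\ \Rightarrow\ \mathcal N(0,\Sigma),\qquad\Sigma=\mathcal I^{-1}\mathbb E[S_tS_t^\top]\mathcal I^{-1}.$$

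*(b) Suppose that $\iota_t=\sum_j\iota_{jt}$, where $\iota_{jt}\in L^2$ is measurable with respect to $\mathcal F_{t-1}\vee\sigma(Z_{jt})$. Then*
$$\Sigma=\mathcal I^{-1}+\mathcal I^{-1}\operatorname{Var}(S_t-s_t)\,\mathcal I^{-1}.$$

The three parts of $S_t$ come from the copula likelihood, the unknown margins and the marginal dynamics. Part (b) applies when the margins are fitted equation by equation. In that case, standard errors that treat the ranks as data can only understate the asymptotic variance.

**Remark 1.** In the constant-copula model, $G_{jt}$ is a function of $Z_t$, which is then independent of $\mathcal F_{t-1}$. Hence $M=0$, and we recover the invariance of Chen and Fan (2006).

**Remark 2.** Assumption 3 has two practical limitations. Part (iii) keeps the copula parameter from approaching a singular boundary too quickly, so a logistic link for a correlation must be shrunk slightly. Part (v) takes a supremum over states, which restricts the size of $\alpha$ in persistent score-driven models.

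### 4.4 Feasible covariance estimation

Put $\hat s_t=s_t(\hat Z,\hat\theta)$, $\hat G_t=G_t(\hat Z,\hat\theta)$ and $\hat{\mathcal I}=T^{-1}\sum_t\hat s_t\hat s_t^\top$. Define
$$\hat W_{jt}=\frac1T\sum_{u=1}^T\hat G_{ju}\,\frac{\mathbf 1(\hat Z_{jt}\le\hat Z_{ju})-\Phi(\hat Z_{ju})}{\phi(\hat Z_{ju})}.$$
The matrix $M$ involves the unknown densities $f_j$, but it can be estimated by recomputing the ranks. With $\mathbf e_i$ the $i$th unit vector, let
$$\hat M\mathbf e_i=T^{-1/2}\big\{\nabla_\theta L_T\big(\hat Z(\hat\gamma+T^{-1/2}\mathbf e_i),\hat\theta\big)-\nabla_\theta L_T(\hat Z,\hat\theta)\big\}.$$
Finally, set $\hat S_t=\hat s_t+\sum_j\hat W_{jt}+\hat M\hat\iota_t$, where $\hat\iota_t$ is the estimated influence function of the first step.

**Theorem 3.** *If Assumptions 1–4 hold and $\|\hat\iota-\iota\|_{T,2}=o_{\mathbb P}(1)$, then*
$$\hat{\mathcal I}^{-1}\Big(T^{-1}\sum_t\hat S_t\hat S_t^\top\Big)\hat{\mathcal I}^{-1}\to\Sigma\quad\text{in probability}.$$

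## 5 Testing for constant dependence

One might expect Remark 1 to apply whenever the true copula is constant. This fails as soon as a dynamic model is fitted.

Let $d=2$, with standard normal innovations and $Y_{2t}=\varepsilon_{2t}$. Let $Y_{1t}$ be a stationary ARCH(1) process with $\sigma_{1t}^2=\gamma_1+\gamma_2Y_{1,t-1}^2$, where $\gamma_{01}>0$ and $0<\gamma_{02}<1$, fitted by Gaussian quasi-likelihood.

The copula is Gaussian with correlation $\mathsf L(\psi_t)$. The link is smooth with bounded derivatives, $\mathsf L'>0$, and $\sup|\mathsf L|<1$. The update is
$$\psi_{t+1}=\omega+\alpha k_t,\qquad k_t=Z_{1t}Z_{2t}-r .$$
The true value $(\omega_0,0)$ is interior, and $r=\mathsf L(\omega_0)$. Centring $k_t$ only reparametrizes $\omega$.

**Proposition 3.** *In this model,*
$$\sqrt T\hat\alpha\Rightarrow\mathcal N\Big(0,\ \mathcal I_{\alpha\alpha}^{-1}\Big\{1+\frac{r^4\mathsf R^2}{(1+r^2)^2}\Big\}\Big),$$
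*where $\mathsf R^2>0$ is the squared multiple correlation of $Z_{1,t-1}^2$ with $b_{1t}$. If $\gamma_0$ is used in place of $\hat\gamma$, the limit variance is $\mathcal I_{\alpha\alpha}^{-1}$.*

For $r\ne0$, a Wald test of $\alpha=0$ that ignores the first step therefore over-rejects asymptotically, even if it corrects for the use of ranks. The test based on Theorem 3 has the correct asymptotic level.

## Appendix A. The assumptions in examples

**Margins.** We use the Mills ratio bound
$$(1+|x|)\,\Phi(x)\{1-\Phi(x)\}\le C\phi(x).\tag{7}$$
It gives $h'\le Cf/\{F(1-F)\}$. Also $|\log F(1-F)|\le C(1+h^2)$. The bound in Assumption 2(i) therefore holds whenever $(1+|e|)f/\{F(1-F)\}$ is bounded by a polynomial in $|\log F(1-F)|$. This covers the laws listed in Section 4.1.

**Copulas.** Let the copula parameters be smooth functions of $(\psi,\theta)$ that are polynomially bounded, together with their derivatives. Suppose that:

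- the inverse of the correlation matrix $R$ is polynomially bounded;
- the degrees of freedom $\nu$ stay in a compact subset of $(0,\infty)$;
- the Clayton parameter $\delta>0$ stays away from zero.

Then $\ell$ and all its derivatives are polynomially bounded. If the bounds just assumed are uniform in $\psi$, so are those on $\ell$. For the Gaussian copula this is immediate.

For the Clayton copula, put $y_j=-\log\Phi(z_j)$ and $q=e^{\delta y_1}+e^{\delta y_2}-1$. Then
$$\ell=\log(1+\delta)+(1+\delta)(y_1+y_2)-(2+1/\delta)\log q .$$
Since $q\ge\max_je^{\delta y_j}$, every derivative of $q$ is at most a polynomial times $q$.

For the Student copula, write the $t_\nu$ quantile of $\Phi(z_j)$ as $y_j=\sinh w_j$. The variables $y$ enter $\ell$ through $\log(1+y^\top R^{-1}y/\nu)$ and $\log(1+y_j^2/\nu)$. Each derivative in $(w,R,\nu)$ of either argument is at most a polynomial in $|R^{-1}|$ times that argument. It remains to bound $w_j$ as a function of $(z_j,\nu)$.

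For $y\ge1$, the $t_\nu$ tail equals $y^{-\nu}$ times a smooth positive function of $(y^{-2},\nu)$. The logit of the distribution function at $\sinh w$ is therefore $\nu w$ plus a function with bounded derivatives, and its $w$-derivative is bounded away from zero. Equating it to the logit of $\Phi(z_j)$ and differentiating implicitly gives the claim.

**Updates.** In the first two specifications, let the link and scaling be bounded with bounded derivatives, and keep the copula parameter in a compact nonsingular range.

For score-driven updates, Assumption 3(iv) holds if $\sup|\beta|<1$. The function $J(z)=\sup_{\psi,\theta}|\partial_\psi(\mathsf S\,\partial_\psi\ell)|$ is continuous with polynomial growth. Part (v) then holds if
$$\sup|\beta|+\sup|\alpha|\cdot\operatorname{ess\,sup}\mathbb E[J(Z_t)^4\mid\mathcal F_{t-1}]^{1/4}<1 .$$
The last factor is finite because the conditional margins are normal.

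For moving-average updates, use the norm $|\psi|+w\sum_{i=1}^{m-1}(m-i)|k_{-i}|$ on the enlarged state, with $w>\sup|\alpha|/m$. If $\sup|\beta|\sup|\mathsf L'|<1$, then $\Lambda$ can be taken to be a constant below one, and (iv) follows as well.

For correlation updates, let $\bar Q\succeq\epsilon I$ and $\alpha,\beta\ge0$, with $\sup\beta<1$. Take $\mathcal P=\{Q\succeq\epsilon I\}$ and $\Lambda=\sup\beta$. Here $|R^{-1}|\le C|Q|$, so no truncation is needed.

**Existence.** Under Assumption 3(i)–(iv), the chain $(\psi_t,Z_t)$ is Feller by Scheffé's lemma. Part (iv) and the normal margins bound its first moments. The Krylov–Bogoliubov argument gives an invariant law, and hence an ergodic one. Our results apply to any such solution.

**Identification.** Consider a score-driven update with $\alpha_0\ne0$ and $\mathsf L'>0$, for an identified one-parameter copula family with positive Fisher information. Put $k_t=\mathsf S\,\partial_\psi\ell_t$.

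If $\psi_t(\theta)=\psi_t$ almost surely, then
$$(\omega-\omega_0)+(\beta-\beta_0)\psi_t+(\alpha-\alpha_0)k_t=0 .$$
Since $k_t$ has positive conditional variance, $\alpha=\alpha_0$. Since $\alpha_0\neq0$, $\psi_t$ is not constant, so $\theta=\theta_0$.

Similarly, $w^\top\mathcal Iw=0$ implies $\dot\psi_tw=0$ for all $t$. Then $w_1+w_2\psi_t+w_3k_t=0$, so $w=0$. Thus Assumption 4 holds at any interior $\theta_0$.

## Appendix B. Proofs

### Proof of Proposition 1

Drop the index $j$ and write $v=v_T$. We may work on the event $\{|v|\le\bar v,\ \Xi\le\varrho^{-\tau/2}\}$, whose probability is arbitrarily close to one for large $\bar v$ and $T$. On this event, for $t>\tau$,
$$|A_t-a_t^\top v/\sqrt T|+|B_t-b_t^\top v/\sqrt T|\le e_t:=\bar v^2m_t/T+\varrho^{t/2}.\tag{8}$$
Hence $|A_t|+|B_t|\le d_t:=\bar v(|a_t|+|b_t|)/\sqrt T+e_t$.

*Step 1: residuals on the normal scale.* Let $w_t=(1+|Z_t|)^C$. As $Z_t$ is independent of $\mathcal F_{t-1}$, we have $w_t(|a_t|+|b_t|)\in L^2$ and $w_tm_t\in L^1$. Stationarity then gives, over $\tau<t\le T$,
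$$\max w_td_t=o_{\mathbb P}(1),\qquad\sum w_t^2d_t^2=O_{\mathbb P}(1),\qquad\sum w_t^2e_t^2=o_{\mathbb P}(1).$$

The residual is $\hat\varepsilon_t=(\varepsilon_t-A_t)/(1+B_t)$. Define $\tilde Z_t=h(\hat\varepsilon_t)$ for $t>\tau$, and $\tilde Z_t=Z_t$ for $t\le\tau$.

If $d_t\le1/4$, then $|\hat\varepsilon_t-\varepsilon_t|\le2d_t(1+|\varepsilon_t|)$. On the segment between these two points, Assumption 2(i) bounds $h'$ by $Cw_t/(1+|\varepsilon_t|)$ for as long as $h$ stays within one of $Z_t$. Once $Cw_td_t<1$, $h$ cannot leave this range, so $|\tilde Z_t-Z_t|\le Cw_td_t$. Therefore
$$\max_t|\tilde Z_t-Z_t|=o_{\mathbb P}(1),\qquad\sum_t(\tilde Z_t-Z_t)^2=O_{\mathbb P}(1).\tag{9}$$

Fix $N<\infty$. Since $h'$ is uniformly continuous on compact sets,
$$\tilde Z_t-Z_t=-h'(\varepsilon_t)(a_t+\varepsilon_tb_t)^\top v/\sqrt T+r_t,\qquad\sum_{t:\,|Z_t|\le N}r_t^2=o_{\mathbb P}(1).\tag{10}$$
Indeed, on these dates $|r_t|\le o_{\mathbb P}(1)d_t+C_Ne_t$ uniformly for $t>\tau$. The first $\tau$ dates contribute $O_{\mathbb P}(\tau/T)$ to the sum.

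*Step 2: parts (a) and (b).* It suffices to take $q\in(1,2)$. Put $\zeta_i=\Phi^{-1}(i/(T+1))$ and $i^*=\min(i,T+1-i)$. Let $\check Z_t=\zeta_i$, where $i$ is the rank of $\tilde Z_t$.

Sorting is a contraction for the Euclidean and maximum norms. So the bounds (9) also hold for the differences $\tilde Z_{(i)}-Z_{(i)}$ of the order statistics. If $\tilde Z_t$ has rank $i$, then
$$\check Z_t-Z_t=(\zeta_i-Z_{(i)})+(Z_{(i)}-\tilde Z_{(i)})+(\tilde Z_t-Z_t).$$
Lemma 1(b) and the bound $T^{-1}\sum_i(T/i^*)^{q/2}\le C$ now give
$$\max_t|\check Z_t-Z_t|=o_{\mathbb P}(1),\qquad\|\sqrt T(\check Z-Z)\|_{T,q}=O_{\mathbb P}(1).\tag{11}$$

For $t>\tau$, the ranks of $\hat\varepsilon_t$ and $\tilde Z_t$ differ by at most $\tau$. For $t\le\tau$, $|\hat Z_t-\check Z_t|\le C\sqrt{\log T}$. By Lemma 1(a), $\max_{t>\tau}|\hat Z_t-\check Z_t|\to0$ and
$$\|\sqrt T(\hat Z-\check Z)\|_{T,q}\le CT^{1/2-1/q}\big(\tau^2+\tau\sqrt{\log T}\big)\to0 .\tag{12}$$
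This proves (a) and (b).

*Step 3: part (c).* Take $q=p/(p-1)<2$. By Hölder's inequality and (12), we may replace $\hat Z$ by $\check Z$. By (11), the dates with $|Z_t|>N$ contribute at most $\|\Gamma\mathbf 1(|Z|>N)\|_{T,p}\,O_{\mathbb P}(1)$. The last factor does not depend on $N$, so this is negligible as $T\to\infty$ and then $N\to\infty$.

Let $\mathbb B_T(x)=T^{-1/2}\sum_t\{\mathbf 1(Z_t\le x)-\Phi(x)\}$. The $Z_t$ are i.i.d., so $\mathbb B_T$ is bounded in probability and asymptotically equicontinuous by Donsker's theorem.

Let $\tilde F$ be the empirical distribution function of the $\tilde Z_t$, and let $\chi$ be as in Lemma 2. That lemma shows that the jumps of $\tilde F$ on compact sets are $o_{\mathbb P}(T^{-1/2})$. Thus $\Phi(\check Z_t)=\tilde F(\tilde Z_t)+o_{\mathbb P}(T^{-1/2})$, uniformly over dates with $|Z_t|\le N$. Expanding $\Phi^{-1}$ and using Lemma 2 and (9), we get, uniformly over those dates,
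$$\sqrt T(\check Z_t-\tilde Z_t)=\mathbb B_T(Z_t)/\phi(Z_t)+\chi(Z_t)^\top v+o_{\mathbb P}(1).$$
Adding (10) gives
$$\sqrt T(\check Z_t-Z_t)=\mathbb B_T(Z_t)/\phi(Z_t)+\kappa_t^\top v+\tilde r_t,\qquad\|\tilde r\,\mathbf 1(|Z|\le N)\|_{T,2}=o_{\mathbb P}(1).$$

Multiply by $\Gamma_t\mathbf 1(|Z_t|\le N)$ and average over $t$. The remainder vanishes by the Cauchy–Schwarz inequality. Since $\kappa_t\in L^2$, the ergodic theorem handles the middle term.

For the first term, partition $[-N,N]$ into finitely many short intervals. By equicontinuity, $\mathbb B_T$ is nearly constant on each. Applying the ergodic theorem on each interval shows that the average equals $\int_{-N}^Ng\,\mathbb B_T\,dx+o_{\mathbb P}(1)$.

Finally, (7) and Hölder's inequality give
$$\int|g|\sqrt{\Phi(1-\Phi)}\,dx\le C\,\mathbb E\big[|\Gamma_t|\{U_t(1-U_t)\}^{-1/2}\big]\le C\|\Gamma_t\|_p .$$
By Minkowski's inequality, $W^\Gamma(Z_t)\in L^2$, and $\int_{|x|>N}g\,\mathbb B_T\,dx\to0$ in $L^2$ as $N\to\infty$, uniformly in $T$. By Fubini's theorem, $W^\Gamma(Z_t)$ is centred and $\int g\,\mathbb B_T\,dx=T^{-1/2}\sum_tW^\Gamma(Z_t)$. Letting $N\to\infty$ proves (c). ∎

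### Proof of Proposition 2

*Envelopes.* Put $\Lambda_t=\sup_{|z-Z_t|\le\eta_0}\Lambda(z)$. The conditional margins of $Z_t$ are normal, so polynomials in $|Z_t|$ are conditionally uniformly integrable. By continuity of $\Lambda$ and Assumption 3(v), there are $\eta_0\in(0,1]$, $\bar p>4$ and $\rho<1$ with $\mathbb E[\Lambda_t^{\bar p}\mid\mathcal F_{t-1}]\le\rho^{\bar p}$. Iterated conditioning gives, for every finite set $\mathcal S$ of dates,
$$\Big\|\prod_{s\in\mathcal S}\Lambda_s\Big\|_{\bar p}\le\rho^{|\mathcal S|}.\tag{13}$$
Fix $p\in(2,\bar p/2)$, and define
$$V_t=1+\|\psi^\star\|+C\sum_{i\ge0}\bar\beta^i(2+|Z_{t-1-i}|)^C,\qquad\mathcal E_t=C(1+|Z_t|+V_t)^C .$$
Both have moments of every order. For large constants, $\mathcal E_t$ bounds the following quantities on the set where $|z-Z_t|\le1$ and $\|\psi\|\le V_t$: the functions and derivatives in Assumption 3(iii), and the Lipschitz constants in $z$ of $H$, $\Psi$ and $\ell$.

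*(a)* By Assumption 3(iv), the iterates started from $\psi^\star$ at date $t-n$ are bounded by $V_t$. Successive iterates differ by at most $2V_{t-n}\prod_{s=t-n}^{t-1}\Lambda_s$, which is summable by (13). They therefore converge, uniformly in $\theta$, to a stationary solution. The same contraction and tightness identify any stationary solution with this limit.

Iterating (4) gives
$$\begin{aligned}
\dot\psi_t&=\sum_{u<t}P_{t-1}\cdots P_{u+1}\Psi_{\theta,u},\\
\lambda_t&=\sum_{v\ge t}P_t^\top\cdots P_{v-1}^\top\nabla_\psi\ell_v,\\
\dot\lambda_t&=\sum_{w\ge t}P_t^\top\cdots P_{w-1}^\top(\mathcal H_{\psi\psi,w}\dot\psi_w+\mathcal H_{\psi\theta,w}).
\end{aligned}$$
Substituting these into (5) writes each quantity at date $t$ as a sum of products, which we call *terms*. The *span* of a term is the smallest interval containing $t$ and the dates of its factors. The terms have three properties.

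- At most $Cn^3$ terms at date $t$ have a span of length $n$.
- Each term has at most five factors other than the $P_s$.
- The dates of the $P_s$ can be split into two sets $\mathcal S_1,\mathcal S_2$, each without repetitions, with $|\mathcal S_1|+|\mathcal S_2|\ge n-4$.

To see the last property, consider a longest product in $D_t$. Its $P$-dates are the open intervals $(t,w)$, $(w,v)$ and $(u,w)$. The first two are disjoint, and together the three cover the span apart from at most four dates. A longest product in $K_t$ has $P$-dates $(u,t)$, $(t,v)$ and $(u',t)$, and the same argument applies.

Each term is thus bounded by the *envelope*
$$C\prod_{s\in\mathcal S_1}\Lambda_s\prod_{s\in\mathcal S_2}\Lambda_s\times(\text{at most five factors }\mathcal E_s).$$
Since $2/\bar p<1/p$, Hölder's inequality and (13) bound its $L^p$ norm by $C\rho^n$. The series converge absolutely in $L^p$, which proves (a).

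*The perturbed states.* Let $t_T=\lceil(\log T)^2\rceil$ and $z\in\mathcal Z_T$. By Assumption 3(iv), for large $T$,
$$\|\psi_t(z,\theta)\|\le(\log T)^CV_t\quad\text{for all }t,\qquad\|\psi_t(z,\theta)\|\le V_t\quad\text{for }t>t_T .$$
Let $\mathcal R_t=\sum_{u<t}\mathcal E_u\prod_{u<s<t}\Lambda_s$, which belongs to $L^p$. Iterating the mean value inequality from date $\tau+1$ gives
$$\|\psi_t(z,\theta)-\psi_t(\theta')\|\le(\eta_T+|\theta-\theta'|)\mathcal R_t+2(\log T)^CV_{\tau+1}\prod_{\tau<s<t}\Lambda_s .\tag{14}$$
By (13), the maximum of the last term over $t>t_T$ is $o_{\mathbb P}(1)$. In the same way, $\|\psi_t(\theta)-\psi_t(\theta')\|\le|\theta-\theta'|\mathcal R_t$.

*(b)* The stationary likelihood contribution is Lipschitz in $\theta$, with the integrable constant $C\mathcal E_t(1+\mathcal R_t)$. Hence $\mathcal L$ is continuous, and the ergodic theorem holds uniformly on $\Theta$. By (14) with $\theta'=\theta$, the perturbed and stationary contributions differ by at most $o_{\mathbb P}(1)\mathcal E_t(1+\mathcal R_t)$, uniformly for $t>t_T$. The first $t_T$ contributions sum to $O_{\mathbb P}((\log T)^C)$. This proves (b).

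*(c)* Call a term *early* if its span starts at or before $t_T$, *late* if its span ends after $T$, and *regular* otherwise.

In a perturbed early term, at most $2\tau$ factors $P_s$ have $s\le\tau$, and each of these is bounded by $(\log T)^C$. The other $P_s$ are bounded by $\Lambda_s$, and the remaining factors by $(\log T)^C\mathcal E_s$. Uniformly in $(z,\theta)$, the term therefore has an envelope with $L^p$ norm at most
$$(\log T)^{C\tau}\rho^{n-2\tau}=T^{o(1)}\rho^n .$$
Over all dates $1\le t\le T$, there are at most $C(t_T+n)n^3$ early terms of length $n$. So the absolute values of all early terms, perturbed or stationary, sum to $O_{\mathbb P}(T^{o(1)})$.

Late terms occur only in the stationary version, and their absolute values sum to $O_{\mathbb P}(1)$. Since $\|v\|_{T,p}\le T^{-1/p}\sum_t|v_t|$, early and late terms are negligible.

Regular terms occur in both versions and share the stationary envelope. Those of length above $n_0$ contribute at most $C\sum_{n>n_0}n^3\rho^n+o_{\mathbb P}(1)$ to the norm in (c).

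Each of the finitely many remaining types of term is a function of $\theta$ and of finitely many pairs $(z_s,\psi_s)$. This function is almost surely continuous at the true values, because $Z_t$ has a density and so lies in the set where $H$ is $C^1$. For $\eta\le\eta_0$, let $\Omega_t(\eta)$ be its largest deviation from the true value over
$$|\theta-\theta_0|\le\eta,\qquad|z_s-Z_s|\le\eta,\qquad\|\psi_s'-\psi_s\|\le\eta(1+\mathcal R_s),\qquad\|\psi_s'\|\le V_s .$$
The process $\Omega_t(\eta)$ is stationary, is at most twice the envelope, and tends to zero with $\eta$. By (14), it bounds the perturbation of the term at all regular dates, with probability tending to one. The ergodic theorem gives $\|\Omega(\eta)\|_{T,p}\to\|\Omega_t(\eta)\|_p$. Let $\eta\to0$, using dominated convergence, and then let $n_0\to\infty$.

*(d)* Let $L^y$ be the criterion with input $Z$ and initial state $y$. Let $\lambda_1^y$ and $\dot\lambda_1^y$ be the corresponding solutions of (4) at $\theta_0$. Taking $y$ equal to the true $\psi_1$, with $\dot\psi_1$ its stationary derivative, we have
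$$\sum_ts_t=\nabla_\theta L^{\psi_1}+\dot\psi_1^\top\lambda_1^{\psi_1}.$$
Moreover, the derivative of $\nabla_\theta L^y$ in $y$ is $(\dot\lambda_1^y)^\top$. For $y$ between $\psi^\star$ and $\psi_1$, all states are bounded by $V_t$. The envelopes in (a) then bound $\lambda_1^y$ and $\dot\lambda_1^y$ by one finite random variable, uniformly in $y$ and $T$. The mean value inequality gives (d). ∎

### Proof of Theorem 1

By Propositions 1(a) and 2(b), $T^{-1}L_T(\hat Z,\cdot)\to\mathcal L$ uniformly in probability. The difference $\mathcal L(\theta_0)-\mathcal L(\theta)$ is an expected Kullback–Leibler divergence, which is positive for $\theta\ne\theta_0$ by Assumption 4(i). Since $\mathcal L$ is continuous and $\Theta$ is compact, the result follows. ∎

### Proof of Theorem 2

By Lemma 3, $s_t$ is a martingale difference. Every term of $K_t$ that involves $\lambda_{t+1}$ contains one factor $\nabla_\psi\ell_v$ with $v>t$, and its other factors are $\mathcal F_{v-1}$-measurable. Such terms have mean zero. For the remaining terms, the information equality in Lemma 3 gives $\mathbb EK_t=-\mathcal I$.

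We now show that, whenever $v_T=\sqrt T(\gamma_T-\gamma_0)=O_{\mathbb P}(1)$ and $\theta_T\to\theta_0$ in probability,
$$\begin{aligned}
\frac1{\sqrt T}\nabla_\theta L_T(\hat Z(\gamma_T),\theta_T)={}&\frac1{\sqrt T}\sum_t\Big\{s_t+\sum_jW_j(Z_{jt})\Big\}+Mv_T\\
&-\{\mathcal I+o_{\mathbb P}(1)\}\sqrt T(\theta_T-\theta_0)+o_{\mathbb P}(1).
\end{aligned}\tag{15}$$

Put $\Delta_t=\hat Z_t(\gamma_T)-Z_t$. For $u\in[0,1]$, let $z^u=Z+u\Delta$ and $\theta^u=\theta_0+u(\theta_T-\theta_0)$. Choose $\eta_T\to0$ so that, with probability tending to one, $z^u\in\mathcal Z_T$ and $|\theta^u-\theta_0|\le\eta_T$ for all $u$.

The map $u\mapsto\nabla_\theta L_T(z^u,\theta^u)$ is Lipschitz. By (6), its derivative is almost everywhere
$$\sum_tK_t(z^u,\theta^u)(\theta_T-\theta_0)+\sum_tD_t(z^u,\theta^u)\xi_t^u,\qquad\xi_t^u=\frac{d}{du}H(z_t^u).$$
By Proposition 2(c), $T^{-1}\sum_tK_t(z^u,\theta^u)\to-\mathcal I$ uniformly in $u$.

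Let $\omega_t(\eta)$ be the Lipschitz constant of $z\mapsto H(z)-H'(Z_t)z$ on the ball of radius $\eta$ around $Z_t$. It is at most $2\mathcal E_t$, and tends to zero almost surely with $\eta$. With $\epsilon_t=(\log T)^C\mathbf 1(t\le\tau)$, we have
$$|\xi_t^u|\le(\mathcal E_t+\epsilon_t)|\Delta_t|,\qquad|\xi_t^u-H'(Z_t)\Delta_t|\le(\omega_t(\eta_T)+\epsilon_t)|\Delta_t| .$$
Since $p>2$, there are $q<2$ and $p'<\infty$ with $1/p+1/p'+1/q=1$. Hölder's inequality gives
$$\begin{aligned}
&\frac1{\sqrt T}\sum_t|D_t(z^u,\theta^u)\xi_t^u-G_t\Delta_t|\\
&\quad\le\Big\{\|D(z^u,\theta^u)-D\|_{T,p}\|\mathcal E+\epsilon\|_{T,p'}+\|D\|_{T,p}\|\omega(\eta_T)+\epsilon\|_{T,p'}\Big\}\|\sqrt T\Delta\|_{T,q}.
\end{aligned}$$
By Propositions 1(b) and 2(c) and dominated convergence, this is $o_{\mathbb P}(1)$ uniformly in $u$. Integrate over $u$. Then apply Proposition 2(d) to the score at $u=0$, and Proposition 1(c) to $T^{-1/2}\sum_tG_{jt}\Delta_{jt}$ for each $j$. This gives (15).

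Take $(\gamma_T,\theta_T)=(\hat\gamma,\hat\theta)$. By Theorem 1 and Assumption 4(ii), the left side of (15) is zero with probability tending to one.

Each $W_j(Z_{jt})$ is centred and independent of $\mathcal F_{t-1}$. Hence $S_t$ is a stationary ergodic martingale difference in $L^2$. For such sequences, $T^{-1/2}\sum_tS_t\Rightarrow\mathcal N(0,\mathbb E[S_tS_t^\top])$ (Billingsley, 1961). Together with Assumption 2(iii), this proves (a).

Lemma 3 also gives $\mathbb E[s_t\mid\mathcal F_{t-1},Z_{jt}]=0$ for each $j$. So $s_t$ is uncorrelated with every $W_j(Z_{jt})$ and every $\iota_{jt}$, which proves (b). ∎

### Proof of Theorem 3

Proposition 2(c) gives $\|\hat s-s\|_{T,2}=o_{\mathbb P}(1)$. Applying (15) at $\hat\gamma+T^{-1/2}\mathbf e_i$ and at $\hat\gamma$, and subtracting, gives $\hat M\to M$. By the ergodic theorem, it remains to prove that $\|\hat W_j-W_j(Z_j)\|_{T,2}=o_{\mathbb P}(1)$. We drop the index $j$.

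Let $\mathcal W[\Gamma]$ denote $\hat W$ computed with weights $\Gamma_u$ in place of $\hat G_u$. Put $\pi_u=\Phi(\hat Z_u)$. The $\pi_u$ are a permutation of the numbers $i/(T+1)$, so
$$\frac1T\sum_t\{\mathbf 1(\hat Z_t\le\hat Z_u)-\pi_u\}^2\le2\pi_u(1-\pi_u).$$
Minkowski's inequality, (7) and Hölder's inequality give
$$\|\mathcal W[\Gamma]\|_{T,2}\le\frac CT\sum_u\frac{|\Gamma_u|}{\sqrt{\pi_u(1-\pi_u)}}\le C\|\Gamma\|_{T,p}.$$
By Proposition 2(c), we may therefore replace $\hat G_u$ by $G_u^N=G_u\mathbf 1(|Z_u|\le N,\ u>\tau)$. The cost is negligible as $T\to\infty$ and then $N\to\infty$.

For any integrable stationary weight $\Gamma_u$, the average $T^{-1}\sum_u\Gamma_u\mathbf 1(z\le Z_u)$ converges uniformly in $z$. To see this, split each coordinate of the weight into positive and negative parts, and use the ergodic theorem, monotonicity and continuity of the limit. In particular,
$$\sup_z\frac1T\sum_u|G_u|\,\mathbf 1(|Z_u-z|\le\eta_T)\to0 .$$
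By Proposition 1(a), we can then replace $\hat Z_u$ by $Z_u$ in $\mathcal W[G^N]$. It follows that
$$\max_t|\mathcal W[G^N]_t-W^N(\hat Z_t)|=o_{\mathbb P}(1),\qquad W^N(z)=\int_{-N}^Ng(x)\{\mathbf 1(z\le x)-\Phi(x)\}\,dx .$$
The function $W^N$ is bounded and uniformly continuous, so $\|W^N(\hat Z)-W^N(Z)\|_{T,2}=o_{\mathbb P}(1)$. Finally, $W^N(Z_t)\to W(Z_t)$ in $L^2$, as in Step 3 of the proof of Proposition 1. ∎

### Proof of Proposition 3

Here $h_j$ is the identity, $a_{1t}=0$, and $b_{1t}=(1,Y_{1,t-1}^2)^\top/(2\sigma_{1t}^2)$ is bounded. Also
$$\iota_t=(2\,\mathbb Eb_{1t}b_{1t}^\top)^{-1}b_{1t}(Z_{1t}^2-1),\qquad\operatorname{Var}(\iota_t)=(2\,\mathbb Eb_{1t}b_{1t}^\top)^{-1}.$$
Assumptions 1–4 hold with $\Lambda=0$, and the vectors $Z_t$ are i.i.d.

The score of the Gaussian copula with respect to its correlation is
$$\dot\ell(z)=\frac r{1-r^2}+\frac{(1+r^2)z_1z_2-r(z_1^2+z_2^2)}{(1-r^2)^2}.$$
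Gaussian moments give
$$\mathbb E\dot\ell^2=\frac{1+r^2}{(1-r^2)^2},\qquad\mathbb E[Z_{1t}\partial_1\dot\ell(Z_t)]=-\frac r{1-r^2},\qquad\mathbb Ek_t^2=1+r^2 .$$
Put $l=\mathsf L'(\omega_0)$. Then $s_t=l\,\dot\ell(Z_t)(1,k_{t-1})^\top$. So $\mathcal I$ is diagonal, with $\mathcal I_{\alpha\alpha}=l^2(1+r^2)^2/(1-r^2)^2$.

The $\alpha$-coordinate of $G_{jt}$ is
$$l\,\{k_{t-1}\,\partial_j\dot\ell(Z_t)+Z_{3-j,t}\,\dot\ell(Z_{t+1})\}.$$
Its conditional mean given $Z_t$ is zero, so the $\alpha$-coordinate of $W_j$ vanishes.

Next, $\kappa_{1t}=-Z_{1t}(b_{1t}-\mathbb Eb_{1t})$ and $\kappa_{2t}=0$. Since $\mathbb E[k_{t-1}\mid\mathcal F_{t-2},Z_{1,t-1}]=r(Z_{1,t-1}^2-1)$, the $\alpha$-row of $M$ is
$$M_\alpha=\frac{l\,r^2}{1-r^2}\,\mathsf m^\top,\qquad\mathsf m=\mathbb E[(Z_{1,t-1}^2-1)b_{1t}].$$
The linear span of the coordinates of $b_{1t}$ contains the constants, and $\operatorname{Var}(Z_{1t}^2)=2$. Hence $\mathsf R^2=\mathsf m^\top\operatorname{Var}(\iota_t)\mathsf m$, and
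$$\frac{M_\alpha\operatorname{Var}(\iota_t)M_\alpha^\top}{\mathcal I_{\alpha\alpha}}=\frac{r^4\mathsf R^2}{(1+r^2)^2}.$$
Theorem 2(b) gives the stated limit. Taking $\iota_t=0$ gives the limit when $\gamma_0$ is known.

Given $\mathcal F_{t-2}$, the second coordinate of $b_{1t}$ is strictly increasing in $Z_{1,t-1}^2$. Therefore $\mathsf m\ne0$ and $\mathsf R^2>0$. ∎

## Appendix C. Auxiliary lemmas

**Lemma 1.** *Let $Z_{(i)}$ be the order statistics of $T$ independent standard normal variables, and let $\zeta_i$ and $i^*$ be as in the proof of Proposition 1.*

*(a) If $|i-k|\le\tau$, then $|\zeta_i-\zeta_k|\le C\min(\tau^2/i^*,\ \tau/\sqrt{\log T})$.*

*(b) $\mathbb E|Z_{(i)}-\zeta_i|^4\le C/(i^*)^2$, and $\max_i|Z_{(i)}-\zeta_i|=o_{\mathbb P}(1)$.*

*Proof.* By (7), $z=\Phi^{-1}(u)$ has derivative at most $C/(1+|z|)$ with respect to $\operatorname{logit}u$. The logits of $i/(T+1)$ and $(i+1)/(T+1)$ differ by at most $C/i^*$. Hence $|\zeta_{i+1}-\zeta_i|\le C/i^*$. Treating the cases $i^*\le\sqrt T$ and $i^*>\sqrt T$ separately also gives $|\zeta_{i+1}-\zeta_i|\le C/\sqrt{\log T}$. Every index $m$ between $i$ and $k$ has $m^*\ge i^*/(\tau+1)$. Summing at most $\tau$ increments proves (a).

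The logit of $\Phi(Z_{(i)})$ is distributed as $\log E_i-\log E'_{T+1-i}$, where $E_n$ and $E'_n$ are independent Gamma variables with shape $n$. The bound $\mathbb E|\log(E_n/n)|^4\le C/n^2$ gives the moment inequality.

The indices with $i^*>N$ thus contribute at most $C/N$ to $\mathbb E\sum_i|Z_{(i)}-\zeta_i|^4$. For each of the other $2N$ indices, the gap in logits is $O_{\mathbb P}(1)$, while $|\zeta_i|\to\infty$. The derivative bound makes the gap in normal scores $o_{\mathbb P}(1)$. Letting $N\to\infty$ proves (b). ∎

**Lemma 2.** *In the setting of the proof of Proposition 1, put $\xi=h^{-1}(x)$ and $\chi(x)=h'(\xi)(\mathbb Ea_t+\xi\,\mathbb Eb_t)$. For every $N<\infty$,*
$$\sup_{|x|\le N}\big|\sqrt T\{\tilde F(x)-\Phi(x)\}-\mathbb B_T(x)-\phi(x)\chi(x)^\top v\big|=o_{\mathbb P}(1).$$

*Proof.* For $t>\tau$, we have $\tilde Z_t\le x$ if and only if $\varepsilon_t\le\xi+A_t+\xi B_t$. Cover the compact range of $(\xi,v)$ by $O(T^C)$ cells of diameter $1/T$. On the cell with centre $(\xi^\circ,v^\circ)$, (8) places $\xi+A_t+\xi B_t$ between the $\mathcal F_{t-1}$-measurable variables
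$$y_t^\pm=\xi^\circ+(a_t+\xi^\circ b_t)^\top v^\circ/\sqrt T\pm C\{e_t+(1+|a_t|+|b_t|)/T\}.$$
Uniformly over cells,
$$\max_{t>\tau}|y_t^\pm-\xi^\circ|=o_{\mathbb P}(1),\qquad\sum_{t>\tau}|y_t^\pm-\xi^\circ|=O_{\mathbb P}(\sqrt T).$$

For each cell and each sign,
$$\mathcal M=\sum_{t>\tau}\{\mathbf 1(\varepsilon_t\le y_t^\pm)-\mathbf 1(\varepsilon_t\le\xi^\circ)-F(y_t^\pm)+F(\xi^\circ)\}$$
is a martingale with increments bounded by 2. The density $f$ is bounded by Assumption 2(i). So the predictable variation $\langle\mathcal M\rangle$ is at most $C\sum_t|y_t^\pm-\xi^\circ|$. With probability tending to one, it is below $T^{3/5}$ for all cells at once.

Freedman's (1975) inequality states that
$$\mathbb P(|\mathcal M|\ge a,\ \langle\mathcal M\rangle\le b)\le2\exp\{-a^2/(2b+4a/3)\}.$$
Take $a=T^{1/3}$ and $b=T^{3/5}$. A union bound shows that all these martingales are uniformly $o_{\mathbb P}(\sqrt T)$.

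By continuity of $f$ and the ergodic theorem, uniformly over cells,
$$\sum_{t>\tau}\{F(y_t^\pm)-F(\xi^\circ)\}=\sqrt Tf(\xi^\circ)(\mathbb Ea_t+\xi^\circ\mathbb Eb_t)^\top v^\circ+o_{\mathbb P}(\sqrt T).$$
Now $f(\xi)=\phi(x)h'(\xi)$, and the first $\tau$ dates contribute $O(\tau)$. Continuity and the equicontinuity of $\mathbb B_T$ let us pass from the centres to all points of the cells. ∎

**Lemma 3.** *Under Assumption 3(i)–(iii), let $Z$ have normal margins and copula $c(\cdot\,;\psi,\theta)$, and let $\nabla$ denote differentiation in $(\psi,\theta)$. Then*
$$\mathbb E[\nabla\ell\mid Z_j]=0\quad\text{for each }j,\qquad\mathbb E[\nabla^2\ell+\nabla\ell\,\nabla\ell^\top]=0 .$$

*Proof.* For bounded continuous $u$, the integral $\int u(z_j)e^{\ell}\prod_i\phi(z_i)\,dz$ does not depend on $(\psi,\theta)$. Its restriction to $|z|\le N$ may be differentiated twice under the integral sign. The derivatives of $\ell$ grow polynomially, and the margins are normal for every $(\psi,\theta)$. So the restricted integrals and their first two derivatives converge locally uniformly as $N\to\infty$.

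The limiting derivatives therefore vanish on the interior of $\mathcal P\times\Theta$, and by continuity everywhere on it. The first derivative, with $u$ arbitrary, gives the first identity. The second derivative, with $u=1$, gives the second. ∎
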